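\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\title{Streaming Edit Distance and Alignment\\ in Optimal Time and Space over General Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance of two strings is the length of a shortest sequence of insertions, deletions and substitutions leading from one to the other. Such a sequence is called an optimal alignment.

We consider two strings of length $n$ that are read side by side, once, and whose distance is at most $k$. Chakraborty, Goldenberg and Kouck\'y (2016) gave an algorithm that works over any alphabet and takes $O(n+k^3)$ time. It needs $O(k)$ space for the distance and $O(k^2)$ space for an alignment. We give a deterministic one-pass algorithm that finds both the distance and an optimal alignment in $O(n+k^2)$ time and $O(k)$ space. It inspects symbols only by equality tests.

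For such algorithms the time bound is optimal, with no complexity assumption, and to our knowledge it is new even with random access and unlimited space. The space bound is optimal for large alphabets, and for alignments it is new even for binary strings.
\end{abstract}

\section{Introduction}

For strings $x,y\in\Sigma^n$, the \emph{edit distance} $\Delta(x,y)$ is the least number of single-symbol insertions, deletions and substitutions that turn $x$ into $y$. A list of operations that does so is an \emph{alignment}. Two versions of a file or of a genome are typically long and close to each other, and one usually wants to know where they differ. This motivates the problem of finding the distance and an optimal alignment, given a bound $k$ on the distance, in one pass and with memory that depends only on $k$.

The classical algorithms for bounded edit distance take $O(n+k^2)$ time~\cite{Mye86,LV88,LMS98}. They index the whole input with a suffix tree. This takes $\Omega(n)$ space, and it takes linear time only if the symbols can be sorted in linear time. Chakraborty, Goldenberg and Kouck\'y~\cite[Theorem~1.1]{CGK16b} removed both restrictions. Their algorithm scans $x$ and $y$ in parallel, only tests symbols for equality, and finds the distance in $O(k)$ space. However, its running time is $O(n+k^3)$, and it needs $O(k^2)$ space to produce an alignment. We save a factor of $k$ in both places.

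\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $x,y\in\Sigma^n$ and $1\le k\le n$, outputs $\Delta(x,y)$ and an optimal alignment if $\Delta(x,y)\le k$, and outputs $\infty$ otherwise. It reads $x$ and $y$ once, from left to right and in parallel, and it only copies symbols and tests them for equality. It uses $O(k)$ space and runs in time
\[
O\bigl(n+k\cdot\min\{k,\Delta(x,y)\}\bigr)\le O(n+k^2).
\]
\end{theorem}

Space is counted in symbols and in words of $\Theta(\log n)$ bits. Neither $O(n+k^2)$ nor $O(k)$ can be improved in this model. This follows from standard arguments, which we include for completeness. The first part below is in essence due to Wong and Chandra~\cite{WC76}.

\begin{theorem}\label{thm:lower}
Let $5\le k\le n$ and $|\Sigma|>2k$. Consider deterministic algorithms that compute $\Delta(x,y)$ for $x,y\in\Sigma^n$ under the promise $\Delta(x,y)\le k$.
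\begin{enumerate}
\item An algorithm that inspects symbols only by equality tests makes at least $\max\{n,k^2/4\}$ tests on some input, even if it has random access.
\item A one-pass algorithm needs $\Omega(k\log|\Sigma|)$ bits of memory. For $|\Sigma|\ge n$ this is $\Omega(k)$ words and symbols.
\end{enumerate}
\end{theorem}

If the input can be read again, then $k$ need not be given. Trying $k=\lceil\sqrt n\,\rceil$ and doubling it on failure finds an optimal alignment over any alphabet in $O(n+\Delta(x,y)^2)$ time and $O(\sqrt n+\Delta(x,y))$ space.

Our improvement is asymptotic. The algorithm of~\cite{CGK16b} spends very few operations per symbol and builds no index. Ours has a larger constant, and it builds suffix arrays on short strings of integer labels that it generates itself.

\subsection{Previous work}

Dynamic programming computes the edit distance in $O(n^2)$ time~\cite{WF74}, and in $O(nk)$ time when the distance is at most $k$~\cite{Ukk85}. The $O(n+k^2)$ algorithms reduce the problem to $O(k^2)$ longest common extension queries. The exponent $2$ cannot be lowered under the Strong Exponential Time Hypothesis~\cite{BI15}. Wang~\cite{Wan26} recently extended the $O(n+k^2)$ bound to integer metric costs, for symbols that are polynomially bounded integers.

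For general alphabets, Gawrychowski, Kociumaka, Rytter and Wale\'n~\cite{GKRW16} answer $q$ extension queries with $O(n+q)$ symbol comparisons. Their time is $O(n\log^*n+q\log n)$ with equality tests and $O(n\log^*n+q\log\log n)$ with order comparisons. So $O(n+k^2)$ \emph{tests} were known to suffice for edit distance, at the cost of more time and of storing the input.

The model in which both strings are streamed in parallel was first studied in~\cite{CGK16a}. Space $O(k)$ for the distance was obtained independently in~\cite{BZ16} and~\cite{CGK16b}. Table~\ref{tab} lists these bounds. For polynomially bounded integer symbols, time $O(n+k^2)$ already follows from~\cite{CGK16b}: use their first algorithm if $k\le n^{1/3}$, and their second one with radix sorting otherwise. For such alphabets our contribution is the space needed for the alignment.

\begin{table}[ht]
\centering\small
\caption{Algorithms for edit distance at most $k$}\label{tab}
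\begin{tabular}{|l|l|l|c|c|c|}
\hline
 & & & \multicolumn{2}{c|}{Space} & \\
Source & Alphabet & Time & distance & alignment & One pass\\ \hline
\cite{Mye86,LV88} & integer & $O(n+k^2)$ & $O(n)$ & $O(n)$ & no\\ \hline
\cite{LV88,GKRW16} & any & $O(n\log^*n+k^2\log n)$ & $\Omega(n)$ & $\Omega(n)$ & no\\ \hline
\cite{BZ16} & integer & $O(n+k^2)$ & $O(k)$ & -- & yes\\ \hline
\cite{CGK16b} & ordered & $O(n\log\min\{k,|\Sigma|\}+k^2)$ & $O(k)$ & $O(k^2)$ & yes\\ \hline
\cite{CGK16b} & any & $O(n+k^3)$ & $O(k)$ & $O(k^2)$ & yes\\ \hline
This paper & any & $O(n+k^2)$ & $O(k)$ & $O(k)$ & yes\\ \hline
\end{tabular}
\end{table}

A related line of work compresses each string separately into a randomized sketch. Sketches of size $\widetilde O(k^2)$ can be computed in one pass~\cite{KPS21}, and sketches of size $kn^{o(1)}$ in polynomial time~\cite{KS24}.

\subsection{Our technique}

We start from a known principle. If two cheap alignments stay apart over some stretch of the input, then composing them aligns that stretch with a shift of itself, so the stretch has a Lempel--Ziv parse with $O(k)$ phrases. Versions of this appear in~\cite{KPS21}, in the self-edit distance of Cassis, Kociumaka and Wellnitz~\cite{CKW23}, and in the edit anchors of Gibney, Jin, Kociumaka and Thankachan~\cite{GJKT24}. The periodicity of parallel slides used in~\cite{CGK16b} is its error-free case. The principle suggests cutting the input into chunks of $\Theta(k)$ phrases, keeping the last two chunks in compressed form, and committing to an alignment of everything before them.

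The obstacle is time. With equality tests, finding one phrase means trying $\Theta(k)$ offsets. A chunk then costs $\Theta(k^2)$, even if it contains a single edit. We show that fewer offsets are enough. Suppose one of the two alignments has cost $O(\beta)$. If the other is still worth considering, then it can make only $O(\beta)$ moves towards the first, and all its remaining moves lead away. Hence the $j$-th phrase has offset $j-O(\beta)$. Our \emph{drifting parse} tries only these offsets, so a chunk costs $O(k\beta)$ plus its length. We find $\beta$ by doubling, and the costs add up to $O(n+k^2)$ (Section~\ref{sec:stream}).

The parse also takes the place of sorting. It has $O(k)$ literals, and we label each position by the literal it was copied from. Equal labels mean equal symbols. We answer extension queries on the labels, and merge two labels when we find that they stand for the same symbol. There are $O(k)$ merges, and each invalidates an index of size only $O(\beta)$ (Section~\ref{sec:sweep}).

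Finally, we must recover the alignment inside a chunk. Hirschberg's recursion~\cite{Hir75} would scan the chunk a logarithmic number of times. We store non-crossing paths in bit vectors, which gives logarithmic fan-out. After three levels the subproblems are small enough that we can afford a compressed index with polylogarithmic overhead (Section~\ref{sec:align}).

\section{Preliminaries}\label{sec:prelim}

We work on a word RAM with words of $\Theta(\log n)$ bits and put $w=\lceil\log_2 n\rceil+2$. A memory cell holds a word or a symbol. Copying a symbol and testing two symbols for equality take constant time. All strings below have length $O(n)$.

\paragraph{Notation.}
We write $Z(i,j]$ for $Z_{i+1}\cdots Z_j$, and $(i,j]$ for the corresponding interval of integers. A \emph{longest common extension} (LCE) query asks for the length of the longest common prefix of two given suffixes. Pairs of integers are ordered coordinatewise, and $|(a,b)|=a+b$.

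\subsection{Alignments as walks}

We describe a common subsequence by recording how many symbols of each string have been skipped before its $m$-th match. This is the view taken in~\cite{Hir77,NKY82}.

An \emph{instance} $I$ consists of integers $N,A,B\ge0$ and strings $X,Y$ of lengths $N+A$ and $N+B$. Its \emph{budget} is $A+B$. Its \emph{cells} are the pairs $(a,b)$ with $(0,0)\le(a,b)\le(A,B)$. The cell $(a,b)$ is \emph{open at time} $m\in(0,N]$ if $X_{m+a}=Y_{m+b}$. A \emph{walk} of length $m$ is a sequence of cells
\[
(0,0)=P(0)\le P(1)\le\dots\le P(m)
\]
in which $P(r)$ is open at time $r$ for every $r\ge1$. We write $P(r)=(a^P_r,b^P_r)$ and say that at time $r\ge1$ the walk \emph{uses} position $r+a^P_r$ of $X$ and position $r+b^P_r$ of $Y$. A walk is stored as the list of its changes of cell, in $O(1+|P(m)|)$ words. A \emph{solution} is a walk of length $N$.

Let $U_m$ be the set of cells $c$ such that some walk of length $m$ has $P(m)\le c$. Thus $(a,b)\in U_m$ exactly when $X(0,m+a]$ and $Y(0,m+b]$ have a common subsequence of length $m$. The sets $U_0\supseteq U_1\supseteq\cdots$ are closed upwards. The minimal elements of $U_m$ are its \emph{corners}.

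For times $u\le v$ and cells $c=(a,b)\le c'=(a',b')$, the \emph{subinstance} $I[u,c;v,c']$ has strings $X(u+a,v+a']$ and $Y(u+b,v+b']$ and parameters $v-u$, $a'-a$, $b'-b$. We write its times and cells in the coordinates of $I$. So its solutions start in $c$ at time $u$, last until time $v$, and stay between $c$ and $c'$. Solutions of $I[u,c;v,c']$ and $I[v,c';t,c'']$ concatenate to a solution of $I[u,c;t,c'']$.

Edit distance reduces to this setting by the standard device of interleaving a separator; see Tiskin~\cite{Tis08}.

\begin{lemma}\label{lem:reduce}
Let $\$$ and $\#$ be new symbols and let $\Delta=\Delta(x,y)$. Consider the instance with $N=2n$, $A=B=k$,
\[
X=x_1\$x_2\$\cdots x_n\$\,\#^k\quad\text{and}\quad Y=y_1\$y_2\$\cdots y_n\$\,\#^k .
\]
It is solvable if and only if $\Delta\le k$, and then $(\Delta,\Delta)$ is the only corner of $U_N$. From a solution ending in this corner, together with the symbols of $Y$ that it skips, an optimal alignment of $x$ and $y$ can be computed in $O(k)$ time.
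\end{lemma}

\begin{proof}
A non-crossing matching of $\mu$ pairs of equal letters of $x$ and $y$ leaves gaps of lengths $p_0,\dots,p_\mu$ in $x$ and $q_0,\dots,q_\mu$ in $y$. It gives an alignment of cost $\sum_i\max\{p_i,q_i\}$, and $\Delta$ is the least such cost. In $X(0,N]$ and $Y(0,N]$, the largest number of pairs of separators that can be added to this matching is $\mu+\sum_i\min\{p_i,q_i\}$. The resulting common subsequence has length
\[
2\mu+\sum_i\min\{p_i,q_i\}=N-\sum_i\max\{p_i,q_i\}.
\]
So a longest common subsequence of $X(0,N+a]$ and $Y(0,N+b]$ has length $N-\Delta+\min\{a,b\}$. This proves the claims about $U_N$.

A solution ending in $(\Delta,\Delta)$ matches at most $\Delta$ copies of $\#$, so the letters it matches form a matching of cost at most $\Delta$. The skipped letters can be listed from the changes of cell. If the $j$-th skipped letter of $x$ (or of $y$) is at position $p$, it lies in gap $p-j$. Merging the two lists gives the edit operations.
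\end{proof}

\subsection{The furthest-reaching recurrence}\label{sec:rec}

We restate the recurrence of~\cite{Ukk85,Mye86,LV88} for walks. Assume $N\ge1$; instances with $N=0$ are trivial. Let $F(c)=\max\{m:c\in U_m\}$. The \emph{predecessors} of $c$ are those of $c-(1,0)$ and $c-(0,1)$ that are cells. The \emph{parent} of $c\ne(0,0)$ is the predecessor with the larger value of $F$, with ties going to $c-(1,0)$. Let $F^-(c)$ be that value, and let $F^-(0,0)=0$. We count $c$ among its own ancestors.

For $m\ge1$, the cell $c$ is a corner of $U_m$ exactly when $F^-(c)<m\le F(c)$. A corner of $U_m$ is the last cell of a walk of length $m$, so it is open at time $m$. Conversely, a cell of $U_{m-1}$ that is open at time $m$ lies in $U_m$. Hence for $c=(a,b)$,
\begin{equation}\label{eq:rec}
F(c)=\max\bigl\{m:\ F^-(c)\le m\le N,\ \ X(F^-(c)+a,\,m+a]=Y(F^-(c)+b,\,m+b]\bigr\}.
\end{equation}
Evaluating~\eqref{eq:rec} is the \emph{slide} of $c$. It amounts to one LCE query.

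Let $g$ be a corner of $U_N$. The intervals $(F^-(c),F(c)]$ of the ancestors $c$ of $g$ partition $(0,N]$. Let $P_g(m)$ be the ancestor whose interval contains $m$, and let $P_g(0)=(0,0)$. Then $P_g$ is a solution, and it is \emph{tight}: $P_g(m)$ is a corner of $U_m$ for every $m$.

Let $(0,0)=c_0\le c_1\le\dots\le c_r=g$ be ancestors of $g$, with $r\ge1$. Put $m_0=0$ and $m_i=F(c_i)$ for $i\ge1$. The walk $P_g$ shows that each subinstance $I[m_{i-1},c_{i-1};m_i,c_i]$ is solvable, and any solutions of them concatenate to a solution of $I$. We call this \emph{splitting} $I$ at $c_1,\dots,c_r$. The pieces use disjoint substrings, in left-to-right order, and their budgets add up to $|g|\le A+B$.

\subsection{String tools}

A \emph{code} of a string is a list of items, each a \emph{literal} or a \emph{copy}. A literal appends a given symbol. A copy with offset $d$ and length $\ell$ appends $\ell$ symbols, each equal to the symbol $d$ positions before it. We use three known results, all deterministic.

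\begin{proposition}\label{prop:tools}\leavevmode
\begin{enumerate}
\item (\cite[Chapter~1]{Gus97}) Given a pattern and a text, one can find for every position of the text the longest prefix of the pattern that starts there. This takes linear time and space and uses only equality tests.
\item (\cite{KSB06,BF00}) A string of length $\ell$ over $\{1,\dots,O(\ell)\}$ can be preprocessed in $O(\ell)$ time and space for LCE queries in constant time.
\item (\cite{Ryt03}, \cite[Theorem~2]{I17}) A string of polynomially bounded integers, given by a code with $z$ items, can be preprocessed in $O(zw^3)$ time and space for LCE queries in $O(w)$ time.
\end{enumerate}
\end{proposition}

To obtain the third item in this form, cut each copy into $O(w)$ copies with offsets $d,2d,4d,\dots$ that do not overlap their sources. Rytter's construction turns the result into a straight-line program of size $O(zw^2)$ in time $O(zw^2)$. The theorem of I builds the LCE structure from a program of size $s$ in $O(sw)$ time.

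\section{Towards a Streaming Algorithm: Sweeping a Compressed Instance}\label{sec:sweep}

A \emph{$k$-code} is a code with at most $27k$ items and with offsets at most $4k$. With a circular buffer it can be decoded from left to right in $O(k)$ space and constant time per symbol. An instance is \emph{$k$-coded} if $A,B\le k$ and each of $X$ and $Y$ is given as a substring of a string that has length at most $N+k$ and is described by a $k$-code. In this section we decide whether such an instance is solvable.

We first fix the order in which~\eqref{eq:rec} is evaluated. It is the block-by-block order of~\cite{BZ16,CGK16b}, and we call it the \emph{sweep}. Let $\beta\ge\max\{A,B,1\}$. A cell is \emph{finished} once its slide has met a mismatch. It is \emph{ready} if it is not finished and all its predecessors are. Initially only $(0,0)$ is ready.

Cut $X$ into blocks of $\beta$ positions and process them in order. In the block $(q,q+\beta]$, repeatedly take a ready cell whose next position in $X$ lies in the block. Continue its slide until it meets a mismatch, reaches time $N$, or reaches the end of the block. A slide that reaches time $N$ belongs to a corner $g$ of $U_N$, because finished cells have $F<N$; the sweep then stops and returns $g$. If all cells finish, there is no solution.

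The first position of $X$ examined by a cell $c\ne(0,0)$ is the maximum, over its predecessors, of the position of their mismatch, with one added for the predecessor $c-(1,0)$. So a cell that becomes ready in the block $(q,q+\beta]$ starts in $(q,q+\beta+1]$. It follows that at the start of each block \emph{all ready cells wait at its first position}. The work in the block touches only $X(q,q+\beta]$ and the part of $Y$ with positions in $(q-\beta,q+2\beta]$. We call these two substrings the \emph{window}.

At most $\beta+1$ cells are ready at any moment, one for each first coordinate. Hence there are $O(N+\beta^2)$ partial slides. Apart from the ready cells, we keep a record only for the last finished cell with each first coordinate and the last finished cell with each second coordinate. This takes $O(\beta)$ space. It lets us detect in constant time that a cell has become ready, and find its parent. A record may carry a \emph{tag} of $O(1)$ words, computed from the record of the parent. For example, fix a time $m$. Tag $c$ by itself if $c=(0,0)$ or $F^-(c)<m$, and by the tag of its parent otherwise. Then the tag of $g$ is $P_g(m)$.

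\begin{lemma}\label{lem:sweep}
The sweep reads $X$ and $Y$ from left to right and can be implemented as follows.
\begin{enumerate}
\item Over any alphabet, it takes $O(N+\beta^3)$ time and $O(\beta)$ space.
\item Over $\{1,\dots,z\}$, it takes $O(N+\beta^2)$ time and $O(\beta)$ space, apart from a reusable array of $z$ zeros.
\item Suppose that each position carries a label from $\{1,\dots,z\}$ and that equal labels imply equal symbols. Then it takes $O(N+\beta^2+z\beta+z\log z)$ time and $O(\beta+z)$ space. It also partitions the labels into classes, each standing for one symbol, so that a solvable instance stays solvable when every symbol is replaced by the class of its label.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One call to Proposition~\ref{prop:tools}(1), with the block as the pattern, performs the partial slides of all cells that wait at the start of the block. It takes $O(\beta)$ time. A cell that becomes ready inside the block slides symbol by symbol in that block. This costs $O(\beta)$ once for each of the $O(\beta^2)$ cells.

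(2) Use the array to rename the symbols of the window by $1,\dots,O(\beta)$, and reset the entries used. Apply Proposition~\ref{prop:tools}(2) to the concatenation of the two renamed substrings. Every partial slide then takes constant time.

(3) Start with each label in a class of its own, and proceed as in~(2) on the classes. When a partial slide stops at two positions of different classes, compare their symbols. If they differ, the mismatch is real. Otherwise merge the two classes, rebuild the structure for the current window, and repeat the query. There are fewer than $z$ merges, so rebuilding costs $O(z\beta)$ in total. We keep the class of each label in an array and rename the smaller class at each merge, which costs $O(z\log z)$ in total. Any two positions matched by a slide are in the same class at the end. So $P_g$ is a solution for the strings of classes as well.
\end{proof}

\begin{corollary}\label{cor:sweep}
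On a $k$-coded instance with $\max\{A,B,1\}\le\beta\le k$, the sweep takes $O(N+k\beta)$ time and $O(k)$ space.
\end{corollary}

\begin{proof}
If $\beta\le\sqrt k$, use Lemma~\ref{lem:sweep}(1). Otherwise give each of the $z\le54k$ literals its own label, let the decoders copy labels along with symbols, and use Lemma~\ref{lem:sweep}(3). In this case $z\log z=O(k\beta)$.
\end{proof}

\section{A Streaming Algorithm with Running Time $O(n+k^2)$}\label{sec:stream}

In this section we compute the distance, and we reduce the search for an alignment to the case of coded instances. For $\gamma\ge1$, a \emph{$\gamma$-solver} is an algorithm that, for every $k$, finds a solution of a solvable $k$-coded instance of budget $\delta$ in $O(N+k+\gamma k\delta)$ time and $O(\gamma k)$ space.

\begin{proposition}\label{prop:stream}
Given an instance $I$ with $N\ge1$ and $A,B\le k$, Algorithm~\ref{alg} reads $X$ and $Y$ once and returns a corner $g$ of $U_N$, or reports that there is no solution. Put $D=|g|$ in the first case and $D=k$ in the second. The algorithm takes $O(N+k+kD)$ time and $O(k)$ space. Given a $\gamma$-solver, it also finds a solution ending in $g$ and the symbols skipped by it, in $O(N+k+\gamma kD)$ time and $O(\gamma k)$ space.
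\end{proposition}

\paragraph{The drifting parse.}
Let $Z$ be $X$ or $Y$, followed by infinitely many copies of a filler symbol. Fix a position $v\ge0$ and a parameter $1\le\beta\le k$. For $j=1,\dots,4k$ let
\[
W_j=\{d:\ \max\{1,j-4\beta\}\le d\le j\}.
\]
The parse begins after position $v$ with $4k$ literals, which end at $p_0=v+4k$. Then come $4k$ phrases. Phrase $j$ is the longest possible copy with an offset in $W_j$, which may be empty, followed by one literal. We denote its last position by $p_j$. If a copy never ends, then this and all later $p_j$ are $\infty$. The parse closes with $k$ more literals and ends at $E_\beta(Z,v)=p_{4k}+k$. Note that $E_\beta(Z,v)\ge v+9k$. Define
\[
t_\beta(v)=\min\{E_\beta(X,v),\ E_\beta(Y,v),\ N\}.
\]
Cut off at $t=t_\beta(v)$, the two parses are codes of $X(v,t]$ and $Y(v,t]$. Each has at most $13k$ items and offsets at most $4k$. We call $(v,t]$ a \emph{chunk}.

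Since the copies are chosen greedily, the following holds for all $q\le q'\le\infty$ and $d\in W_j$:
\begin{equation}\label{eq:greedy}
\text{if $Z_i=Z_{i-d}$ for all $i\in(q,q']$ and $p_{j-1}\ge q$, then $p_j\ge q'+1$.}
\end{equation}
Indeed, either $p_{j-1}\ge q'$ already, or offset $d$ gives a copy that covers $(p_{j-1},q']$. The sets $W_j$ grow with $\beta$. So~\eqref{eq:greedy} and induction on $j$ show that every $p_j$, and hence $t_\beta(v)$, is nondecreasing in $\beta$.

\paragraph{The algorithm.}
The algorithm works in \emph{phases}. At the start of a phase it has committed to a walk of length $u$ that ends in a cell at most $c$, and it holds the chunk $(u,v]$. It parses the next chunk in one or more \emph{rounds} with growing $\beta$, until some walk crosses both chunks with at most $\beta$ skips in each string. It then commits to the cell of this walk at time $v$.

\begin{algorithm}[H]
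\caption{One-pass algorithm for an instance $I$ with $A,B\le k$}\label{alg}
\begin{enumerate}
\item Set $u=v=0$ and $c=(0,0)$.
\item \emph{(New phase.)} Set $\beta=1$.
\item \emph{(New round.)} Compute $t=t_\beta(v)$ and the codes of $X(v,t]$ and $Y(v,t]$.
\item Let $c'$ be the coordinatewise minimum of $c+(\beta,\beta)$ and $(A,B)$. Sweep $I[u,c;t,c']$.
\item If the sweep finds no solution:
\begin{enumerate}
\item if $\beta=k$, report that $I$ has no solution and stop;
\item otherwise set $\beta=\min\{k,\max\{2\beta,\lceil(t-u)/k\rceil\}\}$ and go to step~3.
\end{enumerate}
\item Let $g$ be the corner found by the sweep, and let $c^*=P_g(v)$.
\item If $t=N$, append a solution of $I[u,c;N,g]$ to the output and return $g$.
\item Append a solution of $I[u,c;v,c^*]$ to the output. Set $(u,c,v)=(v,c^*,t)$ and go to step~2.
\end{enumerate}
\end{algorithm}

The solutions in steps~7 and~8 come from the solver. They are omitted if only $g$ is wanted.

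\subsection{Correctness}

The next lemma is the core of the argument. It says that the drifting parse keeps going for as long as two walks stay on opposite sides of each other.

\begin{lemma}\label{lem:drift}
Let $v+2k<t\le N$ and let $c=(a_0,b_0)$ be a cell. For $m\in(v,t]$ let $R(m)\ge c$ and $S(m)\ge c$ be cells that are open at time $m$ and nondecreasing in $m$. Suppose that for all these $m$,
\[
a^R_m<a^S_m,\qquad b^S_m<b^R_m,\qquad a^R_m\le a_0+\beta,\qquad b^S_m\le b_0+\beta .
\]
Then $E_\beta(X,v)>t$ and $E_\beta(Y,v)>t$.
\end{lemma}

\begin{proof}
The hypothesis is unchanged if we exchange $X$ with $Y$, $a$ with $b$, and $R$ with $S$. So it suffices to treat $X$.

A \emph{link} is a pair of times $r,s\in(v,t]$ at which $R$ and $S$ use the same position of $Y$, that is, $r+b^R_r=s+b^S_s$. Define the position, offset and index of the link by
\[
i=s+a^S_s,\qquad d=i-(r+a^R_r),\qquad j=|R(r)-c|+|S(s)-c| .
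\]
Both $X_i$ and $X_{i-d}$ equal the shared symbol of $Y$, so $X_i=X_{i-d}$. Order the links by their position in $Y$. Then $r$, $s$ and $i$ increase strictly, and $j$ does not decrease. We establish three facts.

\emph{(i) Every link has $1\le j\le4k$ and $d\in W_j$.} Since $s+b^R_s>s+b^S_s=r+b^R_r$, we have $r<s$. Also $a^R_r\le a^R_s<a^S_s$, so $d\ge1$. Substituting $s-r=b^R_r-b^S_s$ gives $d=(b^R_r-b^S_s)+(a^S_s-a^R_r)$. Therefore
\[
j-d=2(a^R_r-a_0)+2(b^S_s-b_0)\in[0,4\beta].
\]
Finally, $j\le4k$ because $A,B\le k$.

\emph{(ii) Consecutive links $(r,s)$ and $(r',s')$ satisfy $i'-i-1\le j'-j$.} Between their two positions in $Y$, the sequence $S$ uses $s'-s-1$ positions. None of these is used by $R$, and $R$ skips exactly $b^R_{r'}-b^R_r$ positions there. Hence
\[
i'-i-1=(s'-s-1)+(a^S_{s'}-a^S_s)\le(b^R_{r'}-b^R_r)+(a^S_{s'}-a^S_s)\le j'-j .
\]

\emph{(iii) Links exist, the first has $i\le p_0$, and the last has $i\ge t-k$.} For $s\in(v+k,t]$, the position $s+b^S_s$ lies between $v+1+b^R_{v+1}$ and $t+b^R_t$. The sequence $R$ skips at most $k$ positions in that range. So among any $k+1$ consecutive times in $(v+k,t]$, one is the time $s$ of a link. The first link thus has $s\le v+2k+1$ and $i\le v+3k+1\le p_0$. The last has $i\ge s\ge t-k$.

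Now group the links by index. Within a group the cells $R(r)$ and $S(s)$ are constant, so the offset is constant. By~(ii), the positions of a group form an interval $(q,q']$. We claim that the group with index $j$ satisfies $p_{j-1}\ge q$. By~(i) and~\eqref{eq:greedy} it then also satisfies $p_j\ge q'+1$.

For the first group the claim follows from~(iii). Suppose it holds for the group with index $j$, and let the next group have index $j'$ and first position $q''+1$. Every phrase contains a literal, so by~(ii),
\[
p_{j'-1}\ge p_j+(j'-1-j)\ge q'+(j'-j)\ge q''.
\]
This proves the claim. Applied to the last group, together with~(iii), it gives $p_{4k}\ge t-k+1$. Hence $E_\beta(X,v)>t$.
\end{proof}

Call $(u,c)$ an \emph{anchor} if $c\in U_u$ and, for every $f\in U_N$, we have $c\le f$ and $I[u,c;N,f]$ is solvable. So nothing is lost by passing through an anchor. The pair $(0,(0,0))$ is an anchor.

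\begin{lemma}\label{lem:anchor}
Let $(u,c)$ be an anchor, let $v\ge u$, and suppose that $t=t_\beta(v)<N$. Let $P$ be a tight solution of $I[u,c;t,c']$, where $c'\le c+(\beta,\beta)$. Then $(v,P(v))$ is an anchor.
\end{lemma}

\begin{proof}
Clearly $P(v)\in U_v$. Let $f\in U_N$ and let $Q$ be a solution of $I[u,c;N,f]$. It is enough to find $m\in(v,t]$ with $P(m)\le Q(m+1)$. For then $P(v)\le f$, and following $P$ up to time $m$ and $Q$ afterwards solves $I[v,P(v);N,f]$.

Suppose that there is no such $m$, and let $m\in(v,t]$. Then $P(m)\not\le Q(m)$. If $Q(m)\le P(m)$, then $Q$ up to time $m$ is a walk of $I[u,c;t,c']$, and tightness gives $Q(m)=P(m)$, which we have just excluded. So $Q(m)$ is strictly larger than $P(m)$ in one coordinate and strictly smaller in the other.

The coordinate in which $Q$ is larger is the same for all $m\in(v,t]$. Indeed, if it changed between times $m$ and $m+1$, then $Q(m+1)$ would exceed $P(m)$ in both coordinates. Hence we can name the two walks $R$ and $S$ so that $a^R_m<a^S_m$ and $b^S_m<b^R_m$ throughout $(v,t]$. One of them is $P$, so $(a^R_m,b^S_m)\le P(m)\le c+(\beta,\beta)$.

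Since $t<N$, we have $t=\min\{E_\beta(X,v),E_\beta(Y,v)\}\ge v+9k$. This contradicts Lemma~\ref{lem:drift}.
\end{proof}

By Lemma~\ref{lem:anchor}, the pair $(u,c)$ in Algorithm~\ref{alg} is always an anchor. If $\beta=k$, then $c'=(A,B)$, so the sweep succeeds whenever $I$ is solvable. Thus step~5(a) is correct. In step~7 we have $g\in U_N$ because $c\in U_u$. If $f\in U_N$ and $f\le g$, then $I[u,c;N,f]$ is solvable, and $f=g$ because $g$ is a corner for the subinstance. So $g$ is a corner of $U_N$. The output is a solution whose last cell is at most $g$, and hence equal to $g$.

\subsection{Complexity analysis}

\begin{lemma}\label{lem:parse}
The value $t=t_\beta(v)$ and the two codes can be computed in $O(t-v+k\beta)$ time and $O(k)$ space. The computation reads $X$ and $Y$ in parallel from position $v+1$ and does not go beyond position $t+k$.
\end{lemma}

\begin{proof}
Each of the two parsers keeps its last $5k$ symbols and works in steps. An opening or closing literal is one step of constant cost. Within phrase $j$, the parser keeps the set of offsets in $W_j$ that have matched so far. A step takes the next $\beta$ symbols as a pattern. Its sources for all offsets in $W_j$ lie in one substring of length at most $5\beta$. So Proposition~\ref{prop:tools}(1) finds in $O(\beta)$ time how far each remaining offset extends. The step either covers all $\beta$ symbols or completes the phrase.

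We always advance the parser that has covered less. We stop when both have covered position $N$, or when one has ended and the other has covered at least as much. Every step then starts from a covered position smaller than $t$ and reads at most $\beta\le k$ further symbols. There are $O(k)$ literal steps and $O((t-v)/\beta+k)$ other steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stream}]
Correctness was shown above.

\emph{One pass and space.} After step~3 we store, for each string, the code of the chunk $(u,v]$, the code of the chunk $(v,t]$, and the symbols at positions $(t,t+k]$ as literals. Together these form a $k$-code. So all subinstances in steps~4, 7 and~8 are $k$-coded, after cutting the codes at $v+k$ for step~8. The next execution of step~3 first decodes what is stored beyond its own $v$, and then continues with the input. The value $t$ never decreases, because $t_\beta(v)$ is nondecreasing in $\beta$. So the new codes cover everything read so far beyond position $u$, and the old ones can be dropped. Thus the input is read once, and the space is $O(k)$ apart from the solver.

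\emph{Time of one phase.} Let its rounds have parameters $\beta_1<\dots<\beta_h$, and let $\lambda_1\le\dots\le\lambda_h=L$ be their values of $t-u$. By Lemma~\ref{lem:parse} and Corollary~\ref{cor:sweep}, round $j$ costs $O(\lambda_j+k\beta_j)$. For $j\le h-2$ we have $\beta_{j+1}<k$, so $\beta_{j+1}\ge2\beta_j$ and $\lambda_j\le k\beta_{j+1}$. Hence the phase costs
\begin{equation}\label{eq:phase}
O(L+k\beta_h),\qquad\text{where $\beta_h=1$ or $\beta_h\le2\beta_{h-1}+L/k+1$.}
\end{equation}

\emph{Total time.} Suppose there are $r$ phases. Every chunk but the last has length at least $9k$, so $r=O(1+N/k)$. Let $(u_i,c_i)$ be the anchor at the start of phase $i$.

Assume first that the algorithm returns $g$. Put $(u_{r+1},c_{r+1})=(v,c^*)$, with the values from the last round, and $(u_{r+2},c_{r+2})=(N,g)$. Phase $i$ has $v=u_{i+1}$, and its last round has $t=u_{i+2}$. Put $L_i=u_{i+2}-u_i$ and $\delta_i=|c_{i+2}-c_i|$. Then $\sum_iL_i\le2N$ and $\sum_i\delta_i\le2|g|$.

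Each $I[u_i,c_i;u_{i+1},c_{i+1}]$ is solvable, and hence so is $I[u_i,c_i;u_{i+2},c_{i+2}]$. Every round of phase $i$ has $t\le u_{i+2}$. So such a round can fail only if $\beta<\delta_i$. By~\eqref{eq:phase}, phase $i$ costs $O(L_i+k+k\delta_i)$. The sum is $O(N+k+k|g|)$.

If the algorithm reports that there is no solution, the same argument applies to the phases $i\le r-2$, now with $\sum_i\delta_i\le4k$. The last two phases cost $O(N+k^2)$ by~\eqref{eq:phase}, since $\beta_h\le k$.

Finally, the solver is called at most once per phase, on subinstances of total duration at most $N$ and total budget $O(D)$. The symbols skipped just before the matches that a call adds to the output lie in the stored codes, and one more decoding fetches them. This adds $O(N+k+\gamma kD)$ time.
\end{proof}

With Lemma~\ref{lem:reduce}, this proves Theorem~\ref{thm:main} for the distance alone.

\section{Computing an Optimal Alignment in $O(k)$ Space}\label{sec:align}

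It remains to construct a $1$-solver. We first build a $w^3$-solver. Algorithm~\ref{alg} with that solver and a smaller value of $k$ then serves as a subroutine of the $1$-solver.

Both solvers begin in the same way. Let $I$ be a solvable $k$-coded instance of budget $\delta$. If $\delta=0$ or $N=0$, the constant walk is a solution. If $\delta\le\sqrt k$, run the sweep of Corollary~\ref{cor:sweep}, keep the records of all $O(\delta^2)=O(k)$ cells, and read off $P_g$. Otherwise label the literals, run the sweep of Lemma~\ref{lem:sweep}(3) with $\beta=\max\{A,B\}$, and replace each literal by its class. This takes $O(N+k\delta)$ time and $O(k)$ space. The new instance is solvable and $k$-coded, and each of its solutions is a solution of $I$. \emph{So we may assume that $\delta\ge1$ and that the alphabet is $\{1,\dots,54k\}$.}

\begin{lemma}\label{lem:slow}
There is a $w^3$-solver.
\end{lemma}

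\begin{proof}
Apply Proposition~\ref{prop:tools}(3) to the concatenation of the two codes. This takes $O(kw^3)$ time and space, and afterwards each slide takes $O(w)$ time. The rest is the recursion of~\cite{Hir75,Mye86}.

Evaluate~\eqref{eq:rec} in order of increasing $|c|$, keeping only the cells with the last two values of $|c|$. Tag each cell with $|c|\ge\lfloor\delta/2\rfloor$ by its ancestor $c_1$ with $|c_1|=\lfloor\delta/2\rfloor$ and by $F(c_1)$. The first cell $g$ with $F(g)=N$ is a corner of $U_N$. Split the instance at $g$ and, if $|g|>\lfloor\delta/2\rfloor$, at the tag of $g$. The pieces have budgets at most $\lceil\delta/2\rceil$. Solve them recursively, and solve pieces of budget at most $1$ directly. This uses $O(\delta^2)$ slides and $O(\delta)$ further space. Since $1\le\delta\le2k$, the total time is $O(N+w^3k\delta)$.
\end{proof}

Proposition~\ref{prop:stream}, with this solver and with $\delta$ in place of $k$, gives the following.

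\begin{corollary}\label{cor:slow}
A solvable instance of budget $\delta\ge1$ can be solved in one pass, in $O(N+\delta^2w^3)$ time and $O(\delta w^3)$ space.
\end{corollary}

The next lemma makes the budgets small enough to absorb the factor $w^3$.

\begin{lemma}\label{lem:split}
A solvable instance of budget $\delta\ge1$ over $\{1,\dots,z\}$ can be split into at most $\delta$ pieces of budget at most $\lceil\delta/w\rceil$ by two sweeps. This takes $O(N+\delta^2)$ time and $O(\delta)$ space, apart from a reusable array of $z$ zeros.
\end{lemma}

\begin{proof}
Let $\eta=\lceil\delta/w\rceil$, and let \emph{level} $i$ be the set of cells with $|c|=i\eta$. There are at most $\min\{w,\delta\}$ levels with $i\ge1$. For $c\ne(0,0)$, let $\pi(c)$ be the first coordinate of the nearest proper ancestor of $c$ that lies on a level. This value can be carried as a tag.

The function $\pi$ is monotone on each level. Indeed, suppose $|c|=|c'|$ and the first coordinates of $c$ and $c'$ satisfy $a\le a'$. If $a=a'$, the cells coincide. Otherwise the first coordinates of their parents are at most $a$ and at least $a'-1\ge a$, respectively. So passing to parents preserves the weak order. Consequently $a+\pi(c)$ is strictly increasing in $a$ as $c=(a,b)$ ranges over a level.

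For each level $i\ge1$ keep two arrays $G_i$ and $H_i$ of $2\delta+1$ bits. Together they occupy $O(\delta)$ words. Run the sweep of Lemma~\ref{lem:sweep}(2) with $\beta=\delta$. When a cell $c=(a,b)$ of level $i$ becomes ready, set bit $a$ of $G_i$ and bit $a+\pi(c)$ of $H_i$. By strict monotonicity, the $j$-th set bits of $G_i$ and of $H_i$ come from the same cell. So after the sweep we can recover $\pi(c)$ in $O(\delta)$ time for any such cell.

The sweep returns $g$ with its tag, and all ancestors of $g$ have been ready. Going down one level at a time, we find all ancestors of $g$ on the levels $i\ge1$ in $O(\delta^2)$ time. A second sweep records their values of $F$. We split at these cells and at $g$.
\end{proof}

\begin{lemma}\label{lem:fast}
There is a $1$-solver.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} to $I$, then to every piece, and then once more to every resulting piece. Pieces of budget or duration zero are trivial and are not processed further. At each depth there are $O(\delta)$ pieces, their budgets $\delta_i$ add up to at most $\delta$, and they use disjoint substrings in left-to-right order. So one pair of decoders can feed all first sweeps at that depth, and another pair all second sweeps. Each depth therefore costs $O(N+k+\sum_i\delta_i^2)=O(N+k\delta)$ time and $O(k)$ space.

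The final pieces have budgets $\delta_i\le\lceil\delta/w^3\rceil$. We solve them one after another during one more decoding. If $\delta\le w^3$, then $\delta_i\le1$, and a sweep that keeps all records solves each piece in linear time. Otherwise $\delta_i\le2\delta/w^3$, and we use Corollary~\ref{cor:slow}. It needs $O(\delta_iw^3)=O(\delta)$ space per piece, and the total time is
\[
O\Bigl(N+k+w^3\sum_i\delta_i^2\Bigr)=O(N+k+\delta^2)=O(N+k\delta).
\]
The solutions of the pieces concatenate to a solution of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Generate the strings of Lemma~\ref{lem:reduce} while reading $x$ and $y$, and run Algorithm~\ref{alg} on them with the solver of Lemma~\ref{lem:fast}. If there is no solution, output $\infty$. Otherwise $g=(\Delta(x,y),\Delta(x,y))$, and Lemma~\ref{lem:reduce} turns the solution into an optimal alignment. In both cases $D\le2\min\{k,\Delta(x,y)\}$, so the bounds follow from Proposition~\ref{prop:stream}. Input symbols are only copied and tested for equality. The structures of Proposition~\ref{prop:tools}(2) and~(3) are built only on class numbers.
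\end{proof}

\section{Matching Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(1) Let $x=y=\alpha^n$ for a symbol $\alpha$. Each of the $2n$ positions must take part in a test, since changing its symbol makes the distance $1$. So there are at least $n$ tests.

Next let $x_1,\dots,x_k,y_1,\dots,y_k$ be distinct symbols different from $\alpha$, and let all other symbols be $\alpha$. The distance is $k$. Fix $0\le d\le k/2$, and suppose that $d+1$ of the $k-d$ pairs $(x_i,y_{i+d})$ with $i\le k-d$ are never tested. Set $y_{i+d}=x_i$ for these pairs. No test changes its outcome. But aligning $x_i$ with $y_{i+d}$ for all $i\le k-d$ now costs at most $2d+(k-d)-(d+1)=k-1$, a contradiction. So at least $k-2d$ of these pairs are tested. Summing over $d$ gives at least $k^2/4$ tests.

(2) Let $r=\lfloor k/5\rfloor$. Fix a string $s$ of $2r+1$ distinct symbols and one further symbol $\alpha$. Divide the remaining symbols into two sets $\Sigma_1,\Sigma_2$ of size at least $|\Sigma|/4$. Let $x$ begin with $f\in\Sigma_1^r$ and let $y$ begin with $h\in\Sigma_2^r$. We may assume that the algorithm reads its whole input, one symbol at a time. Run it until it has read $r$ symbols of one of the strings. By symmetry, assume that this string is $x$ for at least half of the pairs $(f,h)$. Fix an $h$ for which this holds for at least half of the strings $f$. For these $f$ and for $f'\in\Sigma_1^r$, consider
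\[
x=f\,s\,\alpha^{n-3r-1},\qquad y=h\,f'\,s\,\alpha^{n-4r-1}.
\]
The distance is always at most $3r\le k$. If $f=f'$, it is at most $2r$. Conversely, an alignment of cost at most $2r$ matches some symbol of $s$ to its copy in $y$. It therefore has $r$ insertions before this match, $r$ deletions after it, and no other operation. Then $f$ is a subsequence of $hf'$, which forces $f=f'$.

So different strings $f$ lead to different configurations at the moment we stopped the run. The head on $y$ has at most $r$ possible positions. Hence there are at least $(|\Sigma|/4)^r/(2r)$ memory states.
\end{proof}

\section{Discussion and further improvements}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine, up to constant factors, the deterministic time and space complexity of the one-pass problem over general alphabets. Two questions remain.

The first concerns constants. Chakraborty, Goldenberg and Kouck\'y suggest that time $n+O(k^2)$ may be possible, where the leading term stands for very few operations per symbol. We obtain this order of growth, but not such a leading constant, because our algorithm decodes each chunk several times. We also do not know how to avoid the constant-time LCE structure in Lemma~\ref{lem:sweep}.

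The second concerns small alphabets. There the lower bound is $\Omega(k)$ symbols at best, while our algorithm uses $O(k)$ words. It would be interesting to compute the distance of two binary strings in one pass, in $O(n+k^2)$ time and $O(k+\log n)$ bits.

\end{document}
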